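\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{convention}{Conventions}
\newtheorem*{remark}{Remark}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\sloppy

\title{On the Lifting Degree of Quasi-Cyclic \\ LDPC Codes of Girth Ten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $(3,L)$-regular LDPC code defined by a $3\times L$ array of circulant permutation matrices, the code length is governed by the size $N$ of the circulants, called the lifting degree. Girth ten is known to require $N \geq 3L(L-1)+1$, but codes near this bound have been found only by computer search for small $L$. In this paper, we prove that the minimum lifting degree for girth ten is $\Theta(L^2)$, and that it is asymptotically within a factor $4/3$ of the lower bound. The codes are explicit and come from a criterion on how a Sidon set meets the cosets of a subgroup. In particular, i) for every odd $L\geq 3$ such that $4L-1$ is a prime power, the fourth powers in GF($(4L-1)^2$) yield a code of girth at least ten with $N = 2L(2L-1)$, and ii) for all $L$, girth at least ten is attained at some $N \leq (4+o(1))L^2$ and at \emph{every} $N \geq (32/3+o(1))L^2$. When arbitrary abelian lifting groups are allowed, the same criterion gives groups of order $3L^2$ for every power $L$ of three, so in that setting the constant $3$ in the lower bound is best possible.
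\end{abstract}

\section{Introduction}
\label{Sec:Introduction}
A fully connected $(3,L)$-regular quasi-cyclic low-density parity-check (QC-LDPC) code has as its parity-check matrix a $3\times L$ array of $N\times N$ circulant permutation matrices. The code has length $NL$ and rate at least $1-3/L$, and it is described by the $3L$ shifts of the circulants. The number $N$ is the \emph{lifting degree}. Short cycles in the Tanner graph harm iterative decoding, so one asks for the least $N$ that allows a prescribed \emph{girth} at a prescribed $L$.

This question goes back to Fossorier \cite{Fossorier}, who expressed the cycles as congruences on the shifts and showed that the girth is at most twelve. For girth ten, Amirzade and Sadeghi \cite{Amirzade} proved
\begin{equation}
\label{eqn:counting}
N \geq 3L(L-1)+1 .
\end{equation}
The bound is met for $L = 4, 5, 6$ by codes with $N = 37, 61, 91$, all found by computer. Search methods have been refined ever since \cite{Fossorier}; see \cite{Smarandache}, \cite{Tasdighi} and the references there. They give no information on how $N$ grows with $L$, and Tasdighi and Boutillon \cite{Tasdighi} single out the lack of explicit short codes of high girth as a main shortcoming of algebraic methods.

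For general $L$, choosing the columns greedily gives $N = O(L^3)$. Milenkovic, Kashyap and Leyba \cite{Milenkovic} studied shortened array codes, in which every column of shifts is a multiple of a fixed vector such as $(0,1,3)$. Girth ten then asks for a set of multipliers that avoids several linear equations at once. The $3$-fold Sidon sets conjectured by Lazebnik and Verstra\"ete \cite{Lazebnik} would give $N = O(L^2)$, but no such sets of the conjectured size are known (see \cite{Timmons}). The closest earlier result is that of Haymaker, Tait and Timmons \cite{Haymaker}, who used a method of Ruzsa \cite{Ruzsa} to build hypergraphs of girth five over $\Z_p^2$. After surplus rows are discarded and pairs are written as two-digit integers, their construction gives $N = L^{2+o(1)}$. Without the quasi-cyclic structure, the hypergraphs of \cite{Lazebnik} already give Tanner graphs of girth ten with a quadratic number of check nodes. To our knowledge, however, it has remained open whether (\ref{eqn:counting}) has the right order of magnitude for QC-LDPC codes.

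In this paper, we show that it does, and we come close to its constant. The results are organized as follows.

\begin{itemize}
\item In Sec. \ref{Sec:Framework}, we consider lifts over an arbitrary abelian group and recall that girth ten is equivalent to the distinctness of $3L(L-1)$ differences.
\item In Sec. \ref{Sec:Criterion}, we formulate a coset criterion for a Sidon set and a subgroup $K$. Whenever it holds, there is a code of girth at least ten whose lifting group is $K$ rather than the larger group containing the Sidon set.
\item In Sec. \ref{Sec:Cyclic}, we verify the criterion for the subgroup of fourth powers in $\GF(q^2)^\times$, where $q \equiv 3 \pmod 8$. This gives our main result: explicit QC-LDPC codes with $L = (q+1)/4$ and $N = 2L(2L-1)$. It follows that the minimum lifting degree lies between $(3-o(1))L^2$ and $(4+o(1))L^2$ for \emph{all} $L$, and that \emph{every} lifting degree beyond $(32/3+o(1))L^2$ admits girth ten.
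\item In Sec. \ref{Sec:Abelian}, we verify the criterion for a subgroup of index three in characteristic three. The lifting group is no longer cyclic, but its order $3L^2$ meets (\ref{eqn:counting}) asymptotically.
\end{itemize}

In short, the order of growth of the minimum lifting degree for girth ten is settled. The best leading constant is shown to be $3$ for abelian lifts. For cyclic lifts we confine it to the interval $[3,4]$ but do not determine it.

\section{A Role of Distinct Differences \\ in the Girth of Tanner Graphs}
\label{Sec:Framework}

\begin{convention}
Let $K$ be an abelian group, written additively unless stated otherwise, and let $T$ be a set of $L\geq 2$ column labels. An \emph{exponent matrix} over $K$ is an array $\mathbf{P} = (p_{a,t})$ of elements of $K$, with rows indexed by $a\in\Z_3$ and columns by $t\in T$. Its \emph{Tanner graph} has check nodes $\Z_3\times K$ and variable nodes $T\times K$, and the variable node $(t,k)$ is adjacent to the three check nodes $(a, k+p_{a,t})$. The \emph{girth} of $\mathbf{P}$ is the length of a shortest cycle in this graph. The case $K = \Z_N$ is that of a fully connected $(3,L)$-regular QC-LDPC code with lifting degree $N$. The \emph{increments} of $\mathbf{P}$ are
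\[
x_a(t) = p_{a+1,t}-p_{a,t}, \qquad a\in\Z_3,\ t\in T,
\]
so that $x_0(t)+x_1(t)+x_2(t)=0$ for every $t$. Let $N_{min}(L)$ be the least $N$ for which some $3\times L$ exponent matrix over $\Z_N$ has girth at least ten. Let $N_{all}(L)$ be the least integer such that every $N\geq N_{all}(L)$ has this property, and $N_{ab}(L)$ the least order of an abelian group over which such a matrix exists. Deleting a column creates no cycle, so all three functions are nondecreasing in $L$.
\end{convention}

For cyclic groups, the next lemma is a form of the girth conditions in \cite{Fossorier}, \cite{Amirzade} and \cite{Smarandache}. We include a proof because we also need it for other groups, finite and infinite.

\begin{lemma}
\label{lemma:girth}
For an exponent matrix $\mathbf{P}$ over an abelian group $K$, the following are equivalent.
\begin{enumerate}[a)]
\item The girth of $\mathbf{P}$ is at least ten.
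\item The $3L(L-1)$ elements
\begin{equation}
\label{eqn:differences}
x_a(s)-x_a(t), \qquad a\in\Z_3,\quad s,t\in T,\quad s\neq t,
\end{equation}
are pairwise distinct.
\end{enumerate}
\begin{proof}
See Appendix A.
\end{proof}
\end{lemma}

Under condition b), no element in (\ref{eqn:differences}) is zero, since it would then equal the element obtained by exchanging $s$ and $t$. Hence $|K|\geq 3L(L-1)+1$, and (\ref{eqn:counting}) extends to
\begin{equation}
\label{eqn:chain}
3L(L-1)+1 \leq N_{ab}(L) \leq N_{min}(L) \leq N_{all}(L).
\end{equation}

By Lemma \ref{lemma:girth}, we have to find three $L$-element sets in a small group that meet two requirements. All differences within the sets must be distinct, and the sets must be matched, column by column, into $L$ triples of sum zero.

\section{A Coset Criterion}
\label{Sec:Criterion}
Recall that a subset $D$ of an abelian group $G$ is a \emph{Sidon set} if the differences $d-d'$, taken over the ordered pairs of distinct elements of $D$, are pairwise distinct. Cutting a Sidon set along the cosets of a subgroup is a known way to meet the first requirement above. It has been used for difference triangle sets \cite{Ling} and for optical orthogonal codes \cite{Moreno}. The following criterion adds the second requirement.

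\begin{definition}
\label{def:criterion}
Let $D$ be a Sidon set in an abelian group $G$, and $K$ a subgroup of $G$. The pair $(D,K)$ satisfies the \emph{coset criterion} with $L$ columns if there are an $L$-element set $T$, maps $d_0,d_1,d_2: T\to D$ and signs $\epsilon_0,\epsilon_1,\epsilon_2\in\{1,-1\}$ such that
\begin{enumerate}[i)]
\item the $3L$ elements $d_a(t)$ are distinct;
\item for each $a$, the set $d_a(T)$ lies in a single coset of $K$;
\item the element $\epsilon_0d_0(t)+\epsilon_1d_1(t)+\epsilon_2d_2(t)$ does not depend on $t$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:criterion}
Suppose that $(D,K)$ satisfies the coset criterion with $L$ columns. Then there is a $3\times L$ exponent matrix over $K$ for which $x_a(t)-\epsilon_ad_a(t)$ is independent of $t$ for each $a$. Every such matrix has girth at least ten.
\begin{proof}
Fix $t_0\in T$ and put $x_a(t)=\epsilon_a\left(d_a(t)-d_a(t_0)\right)$. By ii), these elements belong to $K$. By iii), $x_0(t)+x_1(t)+x_2(t)=0$. They are therefore the increments of the matrix with columns $\left(0,\ x_0(t),\ x_0(t)+x_1(t)\right)^{\top}$. This proves existence.

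Now take any matrix with the stated property. For $s\neq t$,
\[
x_a(s)-x_a(t)=
\begin{cases}
d_a(s)-d_a(t) & \text{if } \epsilon_a=1,\\
d_a(t)-d_a(s) & \text{if } \epsilon_a=-1.
\end{cases}
\]
By i), the right side is the difference of an ordered pair of distinct elements of $D$. Since $D$ is a Sidon set, the difference determines this pair. By i) again, the pair determines $a$, and then $s$ and $t$. So the elements (\ref{eqn:differences}) are pairwise distinct, and Lemma \ref{lemma:girth} applies.
\end{proof}
\end{theorem}

The case $K=G$ already yields a quadratic lifting degree. We obtain iii) from a multiplier of a Singer difference set. Multipliers were used in a similar spirit in \cite{Lazebnik} to construct $2$-fold Sidon sets.

\begin{proposition}
\label{prop:Singer}
Let $q\geq 7$ be a prime power and $N=q^2+q+1$. There is a set $T\subseteq\Z_N$ with $|T|\geq (q-2)/3$ such that the exponent matrix with columns $(0,\ t,\ (q+1)t)^{\top}$, $t\in T$, has girth at least ten.
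\begin{proof}
Identify $\Z_N$ with the cyclic group $\GF(q^3)^\times/\GF(q)^\times$. By Singer's theorem \cite{Singer}, the classes of the nonzero elements with trace zero over $\GF(q)$ form a Sidon set $D$ of size $q+1$. The map $z\mapsto z^q$ preserves the trace, so multiplication by $q$ permutes $D$. Its cube is the identity, and it fixes $\gcd(q-1,N)\leq 3$ elements of $\Z_N$. It thus has at least $(q-2)/3$ orbits of length three in $D$.

Let $T$ contain one element of each such orbit, and put $d_a(t)=q^at$ and $\epsilon_a=1$. As $1+q+q^2=0$ in $\Z_N$, the coset criterion holds with $K=\Z_N$. The increments of the given matrix are $t$, $qt$ and $-(q+1)t=q^2t$, so Theorem \ref{thm:criterion} applies.
\end{proof}
\end{proposition}

\begin{remark}
The element $\alpha=q+1$ satisfies $\alpha(1-\alpha)=1$ in $\Z_N$. Hence the matrices in Proposition \ref{prop:Singer} have the ``type-II'' form to which the search in \cite{Tasdighi} is directed, and that form always contains codes with $N\leq(9+o(1))L^2$.

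The constant is $9$ because the differences between distinct sets $d_a(T)$ and $d_b(T)$ occupy two thirds of the group and are never used. If the three sets lie in different cosets of $K$, these differences fall outside $K$ and cost nothing. For a Sidon set with about $\sqrt{|G|}$ elements, evenly spread over the cosets of a subgroup of index $m\geq 3$, three whole cosets give $|K|\approx mL^2$. The difficulty is that iii) must then match \emph{every} element of $D$ in one coset with partners in the other two. The next two sections achieve this for $m=4$ and $m=3$. \hfill $\blacksquare$
\end{remark}

\section{Construction of QC-LDPC Codes with $N=2L(2L-1)$}
\label{Sec:Cyclic}

\begin{algorithm}
\label{alg:main}
The input is a prime power $q\geq 11$ with $q\equiv 3\pmod 8$. Write $L=(q+1)/4$, which is odd, and
\[
N=\frac{q^2-1}{4}=2L(2L-1).
\]

\noindent\underline{\emph{Step 1}}. Since $-1$ is not a square in $\GF(q)$, write $\GF(q^2)=\GF(q)(i)$ with $i^2=-1$. Choose a primitive element $\xi$ of $\GF(q^2)$, and let $\log$ denote the discrete logarithm to the base $\xi$.

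\vspace{3pt}
\noindent\underline{\emph{Step 2}}. Set $T=\{t\in\GF(q): \log(t+i)\equiv 1 \pmod 4\}$.

\vspace{3pt}
\noindent\underline{\emph{Step 3}}. Output the exponent matrix $\mathbf{P}_q$ over $\Z_N$ with entries
\begin{equation}
\label{eqn:matrix}
p_{0,t}=0,\qquad p_{1,t}=\frac{\log(t+i)-1}{4},\qquad p_{2,t}=\frac{2\log(t+i)-\log t-2}{4},\qquad t\in T.
\end{equation}
\hfill $\blacksquare$
\end{algorithm}

In this section, $G=\GF(q^2)^\times$ is written multiplicatively, and $K$ is its subgroup of fourth powers, which is cyclic of order $N$. The \emph{class} of $z\in G$ is $\log z$ modulo $4$. Classes add under multiplication, and two elements lie in the same coset of $K$ exactly when they have the same class. We use the Sidon set of Bose \cite{Bose},
\[
D=\{u+i: u\in\GF(q)\}.
\]
To check that it is a Sidon set, suppose $(u+i)/(v+i)=(u'+i)/(v'+i)$ with $u\neq v$. Clearing denominators and comparing the coefficients of $1$ and $i$ gives $uv'=u'v$ and $u+v'=u'+v$. So $\{u,v'\}=\{u',v\}$ as multisets, and hence $u=u'$ and $v=v'$.

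\begin{lemma}
\label{lemma:classes}
In the setting of Algorithm \ref{alg:main},
\begin{enumerate}[a)]
\item every element of $\GF(q)^\times$ has class $0$;
\item the element $i$ has class $2$;
\item $|T|=L$ and $0\notin T$.
\end{enumerate}
In particular, the entries in (\ref{eqn:matrix}) are well defined.
\begin{proof}
The group $\GF(q)^\times$ is generated by $\xi^{q+1}$, and $q+1=4L$. This gives a).

The element $i$ has order $4$, so $\log i\equiv\pm (q^2-1)/4 = \pm 2L(2L-1)$ modulo $q^2-1$. As $L$ is odd, this is $2$ modulo $4$. This gives b), and it shows that $0\notin T$.

Finally, $D\cup\{1\}$ contains exactly one element from each coset of $\GF(q)^\times$ in $G$. Hence the logarithms of the elements of $D$ take every nonzero residue modulo $q+1=4L$ exactly once. Exactly $L$ of these residues are $1$ modulo $4$, which completes c).
\end{proof}
\end{lemma}

\begin{theorem}
\label{thm:main}
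The $3\times L$ matrix $\mathbf{P}_q$ of Algorithm \ref{alg:main} has girth at least ten. Consequently, if $L\geq 3$ is odd and $4L-1$ is a prime power, then
\[
N_{min}(L)\leq 2L(2L-1).
\]
\begin{proof}
We verify the coset criterion for $(D,K)$. Every $t\in T$ is nonzero, so we may define three elements of $D$ by
\[
d_0(t)=t+i,\qquad d_1(t)=-\frac{1}{t}+i,\qquad d_2(t)=\frac{t^2-1}{2t}+i .
\]
Since $i^2=-1$, the last two factor as
\begin{equation}
\label{eqn:factor}
d_1(t)=\frac{i}{t}\,(t+i),\qquad d_2(t)=\frac{(t+i)^2}{2t}.
\end{equation}

By (\ref{eqn:factor}) and Lemma \ref{lemma:classes}, the elements $d_0(t)$, $d_1(t)$, $d_2(t)$ have classes $1$, $3$, $2$ respectively, for every $t\in T$. This is condition ii), and it also shows that the three sets $d_a(T)$ are pairwise disjoint.

For condition i), it remains to show that each $d_a$ is injective. This is clear for $d_0$ and $d_1$. If $d_2(s)=d_2(t)$ with $s,t\in T$, then $s-1/s=t-1/t$, that is, $(s-t)(st+1)=0$. If $s=-1/t$, then $s+i=d_1(t)$ has class $3$, contrary to $s\in T$. Hence $s=t$.

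Condition iii) holds with the signs $(1,1,-1)$, because (\ref{eqn:factor}) gives
\[
d_0(t)\,d_1(t)\,d_2(t)^{-1}=2i \qquad\text{for all } t\in T .
\]

Last, identify $\Z_N$ with $K$ through $j\mapsto\xi^{4j}$. By (\ref{eqn:matrix}) and (\ref{eqn:factor}), the increments $x_0(t),x_1(t),x_2(t)$ of $\mathbf{P}_q$ correspond to
\[
\frac{t+i}{\xi}=\frac{1}{\xi}\,d_0(t),\qquad
\frac{t+i}{t\xi}=\frac{1}{i\xi}\,d_1(t),\qquad
\frac{t\xi^2}{(t+i)^2}=\frac{\xi^2}{2}\,d_2(t)^{-1}.
\]
Each differs from $d_a(t)^{\epsilon_a}$ by a factor independent of $t$. By Theorem \ref{thm:criterion}, the girth of $\mathbf{P}_q$ is at least ten. For the final assertion, take $q=4L-1$, which is $3$ modulo $8$ when $L$ is odd.
\end{proof}
\end{theorem}

For instance, let $q=11$, so that $L=3$ and $N=30$, and take $\xi=4+i$. Then $T=\{4,3,1\}$. In this order, $\log(t+i)=1,65,69$ and $\log t=96,24,0$, so
\[
\mathbf{P}_{11}=\begin{bmatrix}0&0&0\\ 0&16&17\\ 6&26&4\end{bmatrix}.
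\]
Modulo $30$, the differences (\ref{eqn:differences}) for $a=0,1,2$ are $\pm\{1,13,14\}$, $\pm\{4,7,11\}$ and $\pm\{2,8,10\}$, and they are indeed distinct. Further parameters given by Theorem \ref{thm:main} include
\[
(L,N)=(11,462),\ (15,870),\ (17,1122),\ (21,1722),\ (27,2862),\ (33,4290).
\]
For very small $L$, search does better. At $L=7$ it reaches $N=133$ \cite{Tasdighi}, against our $182$. The construction, however, needs no search, and its ratio to the lower bound tends to $4/3$.

\begin{corollary}
\label{cor:order}
As $L$ tends to infinity through all integers,
\[
3L^2-3L+1\leq N_{min}(L)\leq (4+o(1))L^2 .
\]
In particular, $N_{min}(L)=\Theta(L^2)$.
\begin{proof}
The lower bound is (\ref{eqn:chain}). Let $q$ be the least prime with $q\equiv 3\pmod 8$ and $q\geq 4L-1$. By the prime number theorem for arithmetic progressions, $q=(4+o(1))L$. Keep any $L$ columns of $\mathbf{P}_q$. The lifting degree is $(q^2-1)/4=(4+o(1))L^2$.
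\end{proof}
\end{corollary}

A code with lifting degree $N$ does not by itself provide one with lifting degree $N+1$. As in work on consecutive code lengths \cite{Zhang}, we therefore pass to a single integer matrix that serves all sufficiently large $N$.

\begin{theorem}
\label{thm:all}
Suppose that some $3\times L$ exponent matrix over $\Z_M$ has girth at least ten. Then there is a $3\times L$ integer matrix, with all increments at most $2M/3$ in absolute value, whose girth is at least ten over $\Z$ and over $\Z_N$ for every $N>8M/3$. Consequently,
\[
N_{all}(L)\leq\left(\tfrac{32}{3}+o(1)\right)L^2 .
\]
\begin{proof}
Fix a column $t$, and represent its three increments by integers in $[0,M)$. Their sum is $jM$ with $j\in\{0,1,2\}$. Subtract $M$ from the $j$ largest of them, breaking ties arbitrarily. This gives integers $y_0(t),y_1(t),y_2(t)$ that represent the increments, have sum zero, and differ from one another by at most $M$. Hence
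\[
|3y_a(t)|=\left|\left(y_a(t)-y_{a+1}(t)\right)+\left(y_a(t)-y_{a+2}(t)\right)\right|\leq 2M .
\]
Take the matrix with columns $(0,\ y_0(t),\ y_0(t)+y_1(t))^{\top}$, whose increments are the $y_a(t)$.

By Lemma \ref{lemma:girth}, the differences $y_a(s)-y_a(t)$ with $s\neq t$ are pairwise distinct modulo $M$, so they are distinct integers. They lie in $[-4M/3,4M/3]$, so they remain distinct modulo any $N>8M/3$. Lemma \ref{lemma:girth} gives the assertions on the girth. The bound on $N_{all}(L)$ follows by taking $M=N_{min}(L)$ and using Corollary \ref{cor:order}.
\end{proof}
\end{theorem}

\begin{remark}
An exponent matrix over $\Z$ describes a time-invariant spatially coupled code, whose memory $\mu$ is the largest absolute value of an increment. The differences (\ref{eqn:differences}) lie in $[-2\mu,2\mu]$, so girth ten forces $4\mu\geq 3L(L-1)$. Theorem \ref{thm:all} attains $\mu\leq(8/3+o(1))L^2$. The least memory for girth ten is thus also $\Theta(L^2)$.

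Ten is the largest girth for which a quadratic lifting degree is possible. A Tanner graph of girth twelve is the incidence graph of a $3$-uniform hypergraph of girth six with $3N$ vertices and $NL$ edges. Conlon, Fox, Sudakov and Zhao \cite{Conlon} proved that an $n$-vertex $3$-uniform hypergraph of girth greater than five has $o(n^{3/2})$ edges. So girth twelve forces $N/L^2\to\infty$. \hfill $\blacksquare$
\end{remark}

\section{Construction of Abelian Lifts \\ Asymptotically Meeting the Lower Bound}
\label{Sec:Abelian}
Algorithm \ref{alg:main} uses three of the four cosets of $K$, and the unused coset accounts for the factor $4/3$. In characteristic three, the coset criterion can be met with no coset left over.

\begin{theorem}
\label{thm:abelian}
Let $L=3^k$ with $k\geq 1$. There is a $3\times L$ exponent matrix of girth at least ten over the elementary abelian group of order $3L^2$. Hence
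\[
3L^2-3L+1\leq N_{ab}(L)\leq 3L^2
\]
for these $L$, and $\liminf_{L\to\infty}N_{ab}(L)/L^2=3$.
\begin{proof}
Let $q=3L$, let $G$ be the additive group $\GF(q)\times\GF(q)$, and let $D=\{(u,u^2):u\in\GF(q)\}$ be the parabola of Erd\H{o}s and Tur\'an \cite{Erdos}. If $u\neq v$, the difference $(u-v,\ u^2-v^2)$ determines $u+v$. As the characteristic is odd, it then determines $u$ and $v$. So $D$ is a Sidon set.

Let $T$ be an additive subgroup of index three in $\GF(q)$ that does not contain $1$, and put $K=T\times\GF(q)$. Then $|T|=L$ and $|K|=3L^2$. For $a\in\{0,1,2\}\subseteq\GF(q)$ and $t\in T$, define
\[
d_a(t)=\left(t+a,\ (t+a)^2\right).
\]
The sets $T$, $T+1$, $T+2$ are the three cosets of $T$, which gives conditions i) and ii). In characteristic three,
\[
d_0(t)+d_1(t)+d_2(t)=(3t+3,\ 3t^2+6t+5)=(0,2),
\]
which is condition iii) with all signs equal to $1$. Theorem \ref{thm:criterion} gives the upper bound, and (\ref{eqn:chain}) gives the lower bound for every $L$.
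\end{proof}
\end{theorem}

Thus no argument that is valid in all abelian groups can raise the constant $3$ in (\ref{eqn:counting}). Table \ref{table:comparison} compares the three constructions.

\begin{table}[htbp]
\centering
\caption{Comparison of the Constructions of Girth at Least Ten}
\label{table:comparison}
\begin{tabular}{c|c|c|c}
\hline
 & Proposition \ref{prop:Singer} & Theorem \ref{thm:main} & Theorem \ref{thm:abelian} \\ \hline
Sidon set & Singer & Bose & parabola \\ \hline
Prime power $q$ & $q\geq 7$ & $q\equiv 3 \pmod 8$ & $q=3^{k+1}$ \\ \hline
Index of $K$ & $1$ & $4$ & $3$ \\ \hline
Number $L$ of columns & $\geq (q-2)/3$ & $(q+1)/4$ & $q/3$ \\ \hline
Order of $K$ & $(9+o(1))L^2$ & $4L^2-2L$ & $3L^2$ \\ \hline
$K$ cyclic & yes & yes & no \\ \hline
\end{tabular}
\end{table}

\noindent\textbf{Problem}. Does $N_{min}(L)/L^2$ converge, and if so, where in $[3,4]$ is its limit?

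\section{Summary}
\label{Sec:Summary}
We have given a coset criterion under which a Sidon set yields a $(3,L)$-regular LDPC code of girth at least ten, lifted over a subgroup of the ambient group. Applied to the fourth powers in $\GF(q^2)^\times$, it gives explicit QC-LDPC codes with lifting degree $2L(2L-1)$. Hence the minimum lifting degree for girth ten is $\Theta(L^2)$ and is asymptotically within a factor $4/3$ of the counting bound. The threshold beyond which all lifting degrees admit girth ten is quadratic as well. Applied in characteristic three, the criterion shows that the counting bound is asymptotically sharp for abelian lifts.

Our matchings rest on three-term identities and are specific to column weight three. It would be interesting to know whether a quadratic lifting degree suffices for girth ten at any larger column weight.

\section*{Appendix. Lemma Proof}
\subsection*{A. Proof of Lemma \ref{lemma:girth}}
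For a row $a$, consider the map
\[
\Delta_a(b,s,t)=(p_{b,s}-p_{a,s})-(p_{b,t}-p_{a,t}),\qquad b\neq a,\ s\neq t .
\]
We have $\Delta_a(a+1,s,t)=x_a(s)-x_a(t)$ and $\Delta_a(a-1,s,t)=x_{a-1}(t)-x_{a-1}(s)$. So $\Delta_a$ lists the elements (\ref{eqn:differences}) that belong to $x_a$ and to $x_{a-1}$. Any two of the three increments occur together in this way for some $a$. Hence condition b) holds if and only if $\Delta_0$, $\Delta_1$ and $\Delta_2$ are all injective.

We also use that every check node has exactly one neighbor with each column label, and every variable node has exactly one neighbor in each row. Passing from the check node $(a,k)$ through its neighbor with label $t$ to row $b$ leads to the check node $(b,\ k+p_{b,t}-p_{a,t})$.

Suppose that b) fails, so that some $\Delta_a$ is not injective. A triple $(b,s,t)$ describes a walk of length four that starts at $(a,0)$ and passes through label $s$, row $b$ and label $t$ back to row $a$. It is non-backtracking because $b\neq a$ and $s\neq t$, and it ends at $(a,\Delta_a(b,s,t))$. Different triples give different walks, so there are two different non-backtracking walks of length four with the same ends. In a forest, a non-backtracking walk is determined by its ends. The union of the two walks, which has at most eight edges, therefore contains a cycle, and a) fails.

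Conversely, suppose that b) holds and that there is a cycle of length $2\ell$ with $2\leq\ell\leq 4$. Let $a_1,t_1,a_2,t_2,\dots,a_\ell,t_\ell$ be the rows and labels along it, with indices taken modulo $\ell$. Consecutive check nodes on the cycle are distinct neighbors of one variable node, so $a_j\neq a_{j+1}$. Likewise $t_j\neq t_{j+1}$. As the cycle closes,
\begin{equation}
\label{eqn:cycle}
\sum_{j=1}^{\ell}\left(p_{a_{j+1},t_j}-p_{a_j,t_j}\right)=0 .
\end{equation}

If $\ell=2$, then (\ref{eqn:cycle}) reads $\Delta_{a_1}(a_2,t_1,t_2)=0$. Its negative $\Delta_{a_1}(a_2,t_2,t_1)$ is then zero too, contrary to injectivity.

If $\ell=3$, the three rows are distinct and so are the three labels. After reversing the cycle if necessary, (\ref{eqn:cycle}) reads $x_0(r)+x_1(s)+x_2(t)=0$ with $r,s,t$ distinct. Subtracting $x_0(t)+x_1(t)+x_2(t)=0$ gives
\[
x_0(r)-x_0(t)=x_1(t)-x_1(s),
\]
contrary to b).

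If $\ell=4$, two of the four rows coincide, and they are not consecutive. After rotating the indices we may assume $a_1=a_3=a$. Then (\ref{eqn:cycle}) reads
\[
\Delta_a(a_2,t_1,t_2)=\Delta_a(a_4,t_4,t_3).
\]
Injectivity gives $t_1=t_4$, although these labels are consecutive on the cycle.

Each case is contradictory, so the girth is at least ten. \hfill $\blacksquare$

\end{document}
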